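\documentclass[pra,11pt,onecolumn]{revtex4}
\usepackage{times,amsmath,amssymb}

\begin{document}

\title{Collusion in ring quantum secret sharing:\\ a universal attack and the optimal improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin and Dai [Quantum Inf. Process. {\bf 14}, 4237 (2015)] share two secret bits for each qubit passed around a ring of $n$ participants. Gao [arXiv:1607.08235] showed that the first and last participants can steal these bits unnoticed. We prove that no repair can keep this rate when $n\ge3$. In any ring scheme that splits $\ell$ bits into classical shares using $m$ qubits per link, the same two participants can undetectably reduce their uncertainty about the secret to at most $4m-2\ell$ bits. This trade-off is asymptotically tight. Against $n-1$ colluders, the largest secure rate is exactly $1+1/n$ for every $n\ge3$ except possibly $n=4$, where it lies between $5/4$ and $4/3$. The bounds allow arbitrary local quantum operations and unlimited public discussion. We also give an improved distribution phase that reaches the rate $1+1/n$ with the equipment of the original scheme, and prove its finite-length security against coherent attacks.
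\end{abstract}

\maketitle

\noindent{\bf 1. Introduction}\\

In quantum secret sharing (QSS) of a classical secret, a dealer uses quantum communication to give shares to $n$ participants. All the shares together should determine the secret, and any $n-1$ participants should learn nothing even if they cheat. In ring schemes, such as those of Refs.~[1,2], the particles travel from the dealer through all the participants and back. Gao [3] broke the distribution phase of the proactive scheme of Qin and Dai [1] by a collusion of the first and last participants, and suggested an extra check. Related attacks are known for other schemes [4,5], and Wang {\it et al.} [6] derived necessary conditions for security in a model of such schemes. These results concern particular encodings and checks. They leave open how much secret a ring can carry after the best possible repair.

On the positive side, QSS with Greenberger-Horne-Zeilinger (GHZ) states has been proved secure against participants, at up to one bit per state [7,8]. A ring of $n+1$ parties can produce $1+1/n$ GHZ states per use by fusing Einstein-Podolsky-Rosen (EPR) pairs along spanning paths. Recent work shows that this rate is optimal for GHZ distillation and conference keys [9]; see also [10--12]. Those upper bounds do not apply to secret sharing, which is a weaker task. For example, for $n=2$ the GHZ rate is $3/2$, whereas the Qin-Dai scheme with tamper-proof links is secure at rate $2$, since the honest participant's operation acts as a one-time pad. To our knowledge, no upper bound below the cut bound $2$ was known for QSS on a ring.

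We give one attack that applies to every ring scheme. Theorem 1 bounds its effect for Gao's two colluders, and Theorem 2 does so for $n-1$ colluders. Theorem 3 gives a matching scheme in which the participants need no quantum memory and no two-qubit gates.\\

\noindent{\bf 2. Distribution phase in ring QSS schemes}\\

We first recall the Qin-Dai distribution phase. (1) The dealer Alice prepares $m$ EPR pairs $(x_i,y_i)$ and keeps the particles $x_i$. (2) The particles $y_i$ pass through Bob$_1$, \dots, Bob$_n$ and return to her, with decoy particles guarding each link. (3) Each Bob applies a random Pauli operator to each $y_i$, and the $2m$ exponents form his share. (4) Alice's Bell measurements reveal the bitwise sum of the shares, which is the secret.

In Gao's attack, Bob$_1$ diverts the $y_i$ to Bob$_n$ and sends halves of his own EPR pairs through the middle participants. The two cheaters read off the product of the middle operations and apply it to the $y_i$. The check suggested in [3] asks everyone to disclose his operations on a random sample, which Alice then tests in two bases. This check does not stop even the attack for which it was designed. Alice receives exactly the state of an honest run, and the cheaters pass by disclosing their true operations.

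To cover all possible repairs, we define a {\it ring scheme} as follows. Alice and Bob$_1$, \dots, Bob$_n$ sit in this order on a ring of $n+1$ noiseless quantum links. They start uncorrelated and have an authenticated public broadcast channel, whose transcript is $T$. There are finitely many steps, scheduled according to the transcript. In each step one party applies any operation to its finite-dimensional registers, broadcasts a classical value, or sends a qubit to a neighbour. At most $m$ qubits cross each link, counting both directions. Finally Alice outputs $S\in\{0,1\}^\ell$ and Bob$_j$ outputs a classical share $K_j$. If the scheme aborts, Alice takes $S$ to be a fresh uniform string. A chosen secret can be shared by encrypting it with $S$.

A faithfully performed decoy check leaves the other particles untouched. We therefore regard it as part of the link and do not count decoys in $m$, which only strengthens our upper bounds.

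Write $K=K_1\cdots K_n$. The scheme is {\it $\varepsilon$-secure} if two conditions hold.

(a) In an honest run, except with probability $\varepsilon$, there is no abort and a fixed function of $(K,T)$ equals $S$.

(b) For every $j$ and every strategy of the other $n-1$ participants, who may also control all the links, their final system $E$ (including $T$) satisfies
\[
\tfrac12\big\|\rho_{SE}-2^{-\ell}I_S\otimes\rho_E\big\|_1\le\varepsilon .
\]
This is the usual composable secrecy criterion [7,8]. The {\it capacity} $C_n$ is the supremum of the limiting rates $\ell/m$ of such schemes as $m\to\infty$ and $\varepsilon\to0$. Logarithms are binary, and $h$ is the binary entropy.\\

\noindent{\bf 3. Insecurity of ring QSS schemes at high rates}\\

The attack uses the purification idea of Mayers and of Lo and Chau [13]. Each cheater follows the scheme, but implements every local operation by an isometry and keeps all its outputs. His random choices and measurement results thus stay in superposition. He measures only the values that he must broadcast. When the scheme has ended, the cheaters pool their registers. The joint state of the transcript and the honest parties is the same as in an honest run, so no check can detect this attack. It requires no tampering with any link.

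For the analysis, we describe the honest parties by isometries too, and regard their discarded systems as staying in their laboratories. The global state is then the same whoever cheats. For each value of $T$ it is a pure state of Alice's registers $A$ and the participants' registers $Q=Q_1\cdots Q_n$. The outputs $S$ and $K_j$ are obtained by measuring $A$ and $Q_j$. For a set $B$ of participants, let $\bar B$ denote the remaining participants. If $\bar B$ cheats, it ends up with $Q_{\bar B}T$.

{\it In this section all entropies are conditioned on the current transcript}, which we omit from the notation. By purity, $H(X)=H(X^c)$ for every set $X$ of parties. Put
\[
u_B=H(S|Q_{\bar B})-H(S|K),\qquad v_j=I(S:K_j|K_{\bar j}).
\]
Here $u_B$ measures what the coalition $\bar B$ fails to learn by the attack, and $v_j$ measures how much the share $K_j$ is needed in an honest run. Call the honest run a {\it perfect sharing} if $S$ is uniform, is determined by $(K,T)$, and is independent of $(K_{\bar j},T)$ for every $j$. In that case $H(S|K)=0$ and $v_j=\ell$.

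\medskip
\noindent{\bf Theorem 1.} {\it In every ring scheme with $n\ge3$, the attack by Bob$_1$ and Bob$_n$ achieves
\[
H(S|Q_1Q_n)\le 4m-v_1-v_n+H(S|K).
\]
For a perfect sharing, their uncertainty is at most $4m-2\ell$.}
\medskip

Thus these two learn at least $3\ell-4m$ bits. At the Qin-Dai rate $\ell=2m$ they learn the whole secret, whatever encodings and checks are used.

\medskip
\noindent{\bf Theorem 2.} {\it In every ring scheme with $n\ge3$ and $n\ne4$,
\begin{equation}
\sum_{j=1}^n u_j\le(n+1)m. \label{main}
\end{equation}
Consequently, an $\varepsilon$-secure scheme has $(1-3\varepsilon)\ell\le(1+1/n)m+3$. For $n=4$ it has $(1-3\varepsilon)\ell\le\frac43m+3$.}
\medskip

We prepare the proofs with three lemmas. The first relates secrecy to the entropies of the final pure state.

\medskip
\noindent{\bf Lemma 1.} {\it We have $u_B\le I(A:Q_B)$ and $u_j\le v_j\le H(Q_j)$.}

\smallskip
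\noindent{\it Proof.} Data processing and purity give
\[
u_B\le H(S|Q_{\bar B})-H(S|Q)=I(S:Q_B|Q_{\bar B})\le I(A:Q_B|Q_{\bar B})=I(A:Q_B).
\]
Data processing also gives $H(S|Q_{\bar j})\le H(S|K_{\bar j})$, which is $u_j\le v_j$. Since $K_j$ is classical,
\[
v_j\le I(K_j:SK_{\bar j})\le I(K_j:AQ_{\bar j})\le H(AQ_{\bar j})=H(Q_j).\qquad\square
\]

Next we remove the quantum transmissions. Give each link $m$ EPR pairs at the start, and teleport every transmitted qubit. At the end, let one holder of each unused pair measure it and broadcast the result. The added broadcasts are uniform and independent of the original run, and they leave only local pure states behind. So the final entropies are unchanged. The scheme now consists of local isometries and broadcasts, and initially
\begin{equation}
H(X)=m\times(\text{number of links between $X$ and $X^c$}). \label{start}
\end{equation}

Call a linear combination of entropies {\it admissible} for a party if, using $H(X)=H(X^c)$, it can be written as a nonnegative combination of terms $H(X|Y)$ in which neither $X$ nor $Y$ contains that party. The set $Y$ may be empty. The following way of accounting for measurements goes back to Linden {\it et al.} [14]. Entanglement monotones are also the tool behind the GHZ bounds of [11,12].

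\medskip
\noindent{\bf Lemma 2.} {\it A combination that is admissible for a party does not increase when that party acts.}

\smallskip
\noindent{\it Proof.} Local isometries change no entropy. Suppose that the party measures a value $U$ and broadcasts it. The average state of the other parties is unchanged, and $U$ joins the transcript. Hence $H(X|Y)$ decreases by $I(U:X|Y)$, which is nonnegative by strong subadditivity. $\square$

\medskip
\noindent{\bf Lemma 3.} {\it Divide the ring into consecutive nonempty arcs $P_0,\dots,P_p$, where $p$ is odd and Alice lies in $P_0$. Let
\[
\Gamma=\sum_{i=0}^pH(P_i)-H(P_1P_3\cdots P_p).
\]
Initially $\Gamma=(p+1)m$. For every party in $P_i$, both $\Gamma-\sum_{l\ne i}H(P_l)$ and $\Gamma$ are admissible. Moreover,}
\begin{equation}
\Gamma\ge\sum_{i\ {\rm odd}}H(P_i)+\sum_{i>0\ {\rm even}}I(A:P_i). \label{gam}
\end{equation}

\noindent{\it Proof.} By (\ref{start}), the initial value is $2(p+1)m-(p+1)m$. The union of the odd arcs and the union of the even arcs have equal entropy. Let $Y$ be the one that avoids $P_i$. Then
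\[
\Gamma-\sum_{l\ne i}H(P_l)=H(P_i^c)-H(Y)=H(P_i^c\setminus Y\,|\,Y),
\]
which is admissible, as is each $H(P_l)$ with $l\ne i$. Finally,
\[
\sum_{i\ {\rm even}}H(P_i)-H(P_0P_2\cdots P_{p-1})=\sum_{i>0\ {\rm even}}I(P_i:P_0P_2\cdots P_{i-2}),
\]
and each term on the right is at least $I(A:P_i)$. $\square$

\medskip
\noindent{\it Proof of Theorem 1.} Let $B=\{2,\dots,n-1\}$ and take the four arcs $A,Q_1,Q_B,Q_n$. The three lemmas give $v_1+u_B+v_n\le\Gamma\le4m$ at the end of the scheme. $\square$

\medskip
\noindent{\it Proof of Theorem 2.} For odd $n$, let every party be its own arc. The three lemmas give $\sum_ju_j\le\Gamma\le(n+1)m$.

For even $n\ge6$ the parties cannot be split into two alternating classes, and we need a second functional. Divide the ring into seven arcs, named $0,\dots,6$. Arc $0$ is Alice, arc $1$ consists of Bob$_1$, \dots, Bob$_{n-5}$, and arcs $2,\dots,6$ are the last five participants. A string of digits denotes a union of arcs. Define
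\begin{align*}
\Lambda={}&2\sum_{i=0}^6H(i)+H(034)+H(016)+H(123)+H(456)\\
&-H(03)-H(04)-H(13)-H(16)-H(25)-H(46).
\end{align*}
By (\ref{start}), its initial value is $(28+10-24)m=14m$.

We claim that $\Lambda-2\sum_{l\ne i}H(l)$ is admissible for the parties in arc $i$. Note that $H(034)=H(1256)$, $H(016)=H(2345)$ and $H(123)=H(0456)$. The following table pairs each of the six negative terms with a positive term.
\[
\begin{array}{c|cccccc}
 &\ 03\ &\ 04\ &\ 13\ &\ 16\ &\ 25\ &\ 46\ \\ \hline
i=0& * & * &123&1256&2345&456\\
i=1&034&0456& * & * &2345&456\\
i=2&034&0456& * &016& * &456\\
i=3& * &0456& * &016&1256&456
\end{array}
\]
Each listed set avoids $i$ and contains its column heading, so the difference of the two entropies is an admissible conditional entropy. A star stands for one of the two copies of $H(i)=H(i^c)$. In that case we write the negative term using the side of its cut that avoids $i$, which is a subset of $i^c$. Each row uses every positive term exactly once. The cases $i=4,5,6$ follow because $\Lambda$ is invariant under $i\mapsto-i \pmod 7$. This proves the claim.

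To bound $\Lambda$ from below, use purity to write
\begin{align*}
H(3)+H(4)+I(0:3)+I(0:4)&=2H(0)+2H(3)+2H(4)-H(03)-H(04),\\
I(2:0456)&=H(2)+H(123)-H(13),\\
I(5:0123)&=H(5)+H(456)-H(46),\\
I(0:2)+I(02:5)&=H(0)+H(2)+H(5)-H(025),\\
H(34|0)+H(34|25)+H(34|16)&=H(034)-H(0)+H(016)-H(25)\\
&\quad+H(025)-H(16).
\end{align*}
The right sides add up to $\Lambda-2H(1)-2H(6)$. The last left side is nonnegative, because any two of its three terms have a nonnegative sum by weak monotonicity. Discarding systems in the mutual informations, we obtain
\[
\Lambda-2H(1)\ge2H(6)+2I(0:2)+2I(0:5)+H(3)+I(0:3)+H(4)+I(0:4).
\]
By Lemma 1, the final state therefore satisfies
\begin{equation}
\tfrac12\Lambda-H(1)\ge\sum_{j=n-4}^nu_j. \label{five}
\end{equation}

Now take $\Gamma$ with $p=n-5$, where $P_j$ is Bob$_j$ for $1\le j\le p$ and $P_0$ is the complement of arc $1$. Then $H(P_0)=H(1)$. Consider
\[
\Theta=\big[\tfrac12\Lambda-H(1)\big]+\Gamma=\tfrac12\Lambda+\big[\Gamma-H(P_0)\big].
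\]
The first form is admissible for the parties outside arc $1$, and the second for those inside it. So $\Theta$ never exceeds its initial value $5m+(n-4)m=(n+1)m$. Its final value is at least $\sum_ju_j$ by (\ref{gam}), (\ref{five}) and Lemma 1. This proves (\ref{main}).

Finally, suppose that the scheme is $\varepsilon$-secure. Fano's inequality and (a) give $H(S|K)\le\varepsilon\ell+1$. For two states within trace distance $\varepsilon$, the conditional entropies of an $\ell$-qubit system differ by at most $2\varepsilon\ell+(1+\varepsilon)h(\frac{\varepsilon}{1+\varepsilon})$ [15]. Hence (b) gives $H(S|Q_{\bar j})\ge(1-2\varepsilon)\ell-2$, and every $u_j$ is at least $(1-3\varepsilon)\ell-3$. Inserting this in (\ref{main}) gives the stated bound. For $n=4$, the proof of Theorem 1 gives $u_1+u_2+u_4\le v_1+u_{\{2,3\}}+v_4\le4m$, which we use instead. $\square$

\medskip
\noindent{\bf Remark.} Inequality (\ref{main}) also holds for $n=4$ in schemes of the following usual form. The qubits travel once around the ring, and Alice broadcasts only acknowledgements and fresh coins until the participants have finished sending and speaking.

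To see this, label the participants $1,\dots,4$. For $B=2,3,23$, let $N_B=H(B)+I(L:R)$, where $L$ and $R$ are the participants before and after $B$. This is $\Gamma-H(A)$ for the arcs $A,L,B,R$, so it is admissible for every participant. Start the accounting after Alice's qubits reach Bob$_1$, and let the participants teleport on the other links. Initially $N_B=2m$ and $H(A)\le2m$. Alice's coins change no entropy. When the participants have finished, we therefore have
\begin{align*}
10m&\ge2H(A)+N_2+N_3+N_{23}\\
&=2\big[H(1)+H(4)+I(A:2)+I(A:3)\big]+I(2:3|A)+I(1:3|2)+I(12:4|3).
\end{align*}
So the bracket is at most $5m$. It is admissible for Alice, since $I(A:Q_j)=H(Q_j)+H(Q_j|Q_{\bar j})$. Her remaining messages cannot increase it, and Lemma 1 gives (\ref{main}).\\

\noindent{\bf 4. Improvement of the distribution phase}\\

We now modify the Qin-Dai steps so that they reach the rate $1+1/n$. In each round only one participant, the {\it pivot}, encodes two bits. Those before him use only the Pauli operator $Z$, and those after him use only $X$. Alice can then test each participant without trusting anyone else. Pairwise testing is the method of [7], and our $Z\otimes X$ test is adapted from the two-party protocol of Beaudry {\it et al.} [16]. The participants need only the Pauli operators and the single-qubit preparations and measurements already used for decoys.

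Let $n$ divide $m$. Fix a public pivot $c(i)$ for each round $i$, with every participant serving $m/n$ times. In round $i$, Bob$_j$ has a {\it $Z$-slot} if $j\le c(i)$ and an {\it $X$-slot} if $j\ge c(i)$. The pivot uses his $Z$-slot first. Every participant has $M=(1+1/n)m$ slots. For a positive integer $\lambda$, set
\[
k=\big\lceil\sqrt{2\lambda M}\,\big\rceil,\qquad \ell=\big\lfloor M-2nk-Mh(k/M)-3\lambda\big\rfloor ,
\]
and assume that $k\le M/2$ and $\ell\ge1$. The new steps are as follows.

(1$'$) Alice prepares $m$ pairs $(x_i,y_i)$ in the state $(|00\rangle+|11\rangle)/\sqrt2$ and sends the $y_i$ around the ring.

(2$'$) Each Bob secretly chooses a uniformly random set of $k$ of his slots for testing. In a tested $Z$-slot he measures $Z$ and forwards the resulting eigenstate. In any other $Z$-slot he applies $Z^a$ with a fresh random bit $a$. He treats $X$-slots in the same way, with $X$ in place of $Z$.

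(3$'$) Alice acknowledges receipt of all $m$ qubits. After this, and after completing his own slots, each Bob publishes his $k$ tested slots and their outcomes. A round containing a published slot is called {\it spent}. In each spent round Alice measures $Z$ on $x_i$ and $X$ on $y_i$. She aborts if a list is malformed, or if a published $Z$ or $X$ outcome differs from her own $Z$ or $X$ outcome in that round.

(4$'$) In the other rounds Alice makes Bell measurements. She records the exponents of the observed Pauli operators as $b\in\{0,1\}^{2m}$. Bob$_j$ records his exponents as $a_j\in\{0,1\}^{2m}$. Entries for spent rounds and absent slots are zero.

(5$'$) Alice publishes a uniformly random binary $\lambda\times2m$ matrix $F$, and each Bob publishes $Fa_j$. She aborts unless these strings sum to $Fb$. Otherwise she publishes a uniformly random binary $\ell\times2m$ matrix $G$. The secret is $S=Gb$, and the shares are $K_j=Ga_j$.

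\medskip
\noindent{\bf Theorem 3.} {\it An honest run of this scheme never aborts and has $S=K_1\oplus\cdots\oplus K_n$. The scheme is $3\cdot2^{-\lambda}$-secure. If the participants are honest and an outsider tampers with the links, the probability of acceptance with $S\ne K_1\oplus\cdots\oplus K_n$ is at most $2^{-\lambda}$.}

\smallskip
\noindent{\it Proof.} In every round, all $Z$-slots precede all $X$-slots. Operations in $Z$-slots preserve the equality of the $Z$ values of $x_i$ and $y_i$. Operations in $X$-slots preserve the $X$ eigenstate left by any earlier $X$ test. So all tests pass in an honest run, even when several participants test the same round. In the unspent rounds the Pauli exponents add, and $b=\bigoplus_ja_j$. If tampering destroys this equality, it survives multiplication by $F$ with probability $2^{-\lambda}$.

For secrecy, fix an honest Bob$_j$ and give the adversary the other participants and all the links. We first postpone Bob$_j$'s choices. Replace his action in each slot $s$ by the isometry $\Pi_0\otimes|0\rangle_{q_s}+\Pi_1\otimes|1\rangle_{q_s}$. Here $\Pi_0,\Pi_1$ are the eigenprojectors of the slot's Pauli operator, and $q_s$ is a new qubit that he keeps. Measuring $q_s$ in the computational basis implements the test. Measuring it in the Hadamard basis, with outcome $a$, applies $(\Pi_0+(-1)^a\Pi_1)/\sqrt2$, which is the random encoding. He may therefore choose his test set $\tau$ just before publishing it. Let $|\Omega\rangle$ be the global state before this choice, with any purification given to the adversary.

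Define an error bit $e_s$ for each of his slots. It is the sum of the computational value of $q_s$ and Alice's corresponding value, namely $Z$ on $x_i$ for a $Z$-slot of round $i$ and $X$ on $y_i$ for an $X$-slot. These observables commute. Let $P$ project onto the strings $e$ of weight at most $k$, and let $D_\tau$ project onto those that vanish on $\tau$.

We use the sampling argument of Bouman and Fehr [17]. A string of weight above $k$ vanishes on a random $\tau$ with probability at most $(1-k/M)^k\le2^{-2\lambda}$. Hence
\[
\mathbb E_\tau\big\|D_\tau(I-P)|\Omega\rangle\big\|\le2^{-\lambda}.
\]
Acceptance requires $e$ to vanish on $\tau$. For each $\tau$, the accepted part of the final state is thus the image of $D_\tau|\Omega\rangle$ under a trace-nonincreasing operation. Replacing $|\Omega\rangle$ by $P|\Omega\rangle$ changes the accepted part by at most $2^{-\lambda}$ in trace distance. We make this replacement.

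Fix all the classical data of step (3$'$) and give them to the adversary. At most $nk$ rounds are spent, so Bob$_j$ has $M'\ge M-2nk$ slots in unspent rounds. Let $P'$ project onto error weight at most $k$ on these slots. We have $P'P=P$, and $P'$ commutes with the operations performed since $\Omega$. So the subnormalized state $\sigma$ of this branch satisfies $\sigma=P'\sigma P'$, however the adversary chose its own lists.

Let $\beta_b$ be the projector onto the product of Bell states giving outcome $b$. Each Bell state gives uniformly random outcomes in the product eigenbasis of $Z\otimes I$ and $I\otimes X$. Therefore
\[
\|P'\beta_bP'\|=\|\beta_bP'\beta_b\|=2^{-M'}\sum_{w\le k}\binom{M'}{w}\le\gamma,\qquad \gamma=2^{-M+2nk+Mh(k/M)} .
\]
Any measurement $\{W_b\}$ of the adversary acts on registers different from those of $P'$ and $\beta_b$. It follows that
\[
\sum_b{\rm tr}\,[\sigma(\beta_b\otimes W_b)]=\sum_b{\rm tr}\,[\sigma(P'\beta_bP'\otimes W_b)]\le\gamma\,{\rm tr}\,\sigma .
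\]
Summing over branches, the adversary guesses $b$ with probability at most $\gamma$. The $\lambda$ bits $Fa_j$ raise this by a factor of at most $2^\lambda$, and keeping only the accepted part cannot raise it.

The leftover hash lemma [18] says that if $b$ can be guessed from $E$ with probability at most $g$ in a subnormalized state, then $Gb$ is within trace distance $\sqrt{2^\ell g}$ of being uniform and independent of $(G,E)$. Here $2^{\ell+\lambda}\gamma\le2^{-2\lambda}$, so this distance is at most $2^{-\lambda}$. Undoing the replacement adds at most $2\cdot2^{-\lambda}$. The aborted part is ideal by definition. This proves (b). $\square$

\medskip
Taking $\lambda=\lceil\log m\rceil$ gives $\ell/m\to1+1/n$ with vanishing error. Together with Theorem 2, this yields our main conclusion.

\medskip
\noindent{\bf Corollary.} {\it $C_n=1+1/n$ for $n=3$ and for all $n\ge5$. Also $5/4\le C_4\le4/3$.}
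\medskip

The construction also shows that Theorem 1 is asymptotically tight for every $n\ge3$. Take the three-participant scheme, of rate $4/3$. Let each of Bob$_3$, \dots, Bob$_n$ use the slots of the third participant, and let only Bob$_2$ test. His tests still pass in an honest run, and the secrecy proof applies unchanged with $j=2$. The scheme is thus secure against Bob$_1$ and Bob$_n$.

Every share is still needed. Indeed, each $a_j$ is uniform on at least $M-2k$ coordinates. On these coordinates the rows of $F$ and $G$ are linearly independent, except with probability at most $2^{\ell+\lambda-M+2k}\le2^{-\lambda}$. When they are independent, $K_j$ is uniform given $T$ and the other shares. So $v_j=\ell-o(m)$ for every $j$.

Now run this scheme on a fraction $\alpha$ of the pairs and the Qin-Dai scheme on the rest. The total rate is $R=2-2\alpha/3$. Every attack by Bob$_1$ and Bob$_n$ leaves them at least
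\[
\tfrac43\alpha m-o(m)=(4-2R)m-o(m)
\]
bits of uncertainty. This matches Theorem 1 for all $4/3\le R\le2$.\\

\noindent{\bf 5. Conclusion}\\

The weakness that Gao found in the Qin-Dai distribution phase is forced by its rate. Above $4/3$ bits per qubit, every ring scheme with classical shares and $n\ge3$ leaks undetectably to the dealer's two neighbours. Against all coalitions the exact limit is $1+1/n$ for $n\ne4$, and a small change of the original encoding reaches it. For $n=4$ our scheme is optimal among those covered by the Remark, but we have not determined whether more interactive schemes can exceed $5/4$. We have treated noiseless links and ideal qubit devices, and we make no security claim for the updating phase.\\

\noindent{\bf References}

\noindent[1] Qin, H., Dai, Y.: Proactive quantum secret sharing. Quantum Inf. Process. {\bf 14}, 4237-4244 (2015)

\noindent[2] Deng, F.G., Zhou, H.Y., Long, G.L.: Circular quantum secret sharing. J. Phys. A {\bf 39}, 14089 (2006)

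\noindent[3] Gao, G.: Comment on ``proactive quantum secret sharing''. arXiv:1607.08235 (2016)

\noindent[4] Wang, T.Y., Wen, Q.Y., Gao, F., Lin, S., Zhu, F.C.: Cryptanalysis and improvement of multiparty quantum secret sharing schemes. Phys. Lett. A {\bf 373}, 65-68 (2008)

\noindent[5] Gao, G.: Cryptanalysis and improvement of dynamic quantum secret sharing protocol based on two-particle transform of Bell states. arXiv:1901.09690 (2019)

\noindent[6] Wang, T.Y., Liu, Y.Z., Wei, C.Y., Cai, X.Q., Ma, J.F.: Security of a kind of quantum secret sharing with entangled states. Sci. Rep. {\bf 7}, 2485 (2017)

\noindent[7] Memmen, J., Eisert, J., Walk, N.: Advantage of multi-partite entanglement for quantum cryptography over long and short ranged networks. arXiv:2312.13376 (2023)

\noindent[8] Brooks, R.M.J., et al.: High-rate multipartite quantum secret sharing with composable security. arXiv:2609.13367 (2026)

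\noindent[9] Sun, H.: The capacity of conference key agreement over GHZ networks. arXiv:2611.32886 (2026)

\noindent[10] Neumann, J., Kampermann, H., Bru{\ss}, D., Trushechkin, A.: Bounds on quantum conference key agreement in pair-entangled networks. arXiv:2605.18399 (2026)

\noindent[11] Shekhar, S., Elkouss, D.: An entanglement monotone for GHZ distillation. arXiv:2611.37558 (2026)

\noindent[12] Ishihara, M., Roga, W., Takeoka, M.: Fundamental limits of multipartite entanglement and common key distribution in quantum networks. arXiv:2611.38674 (2026)

\noindent[13] Mayers, D.: Unconditionally secure quantum bit commitment is impossible. Phys. Rev. Lett. {\bf 78}, 3414 (1997); Lo, H.K., Chau, H.F.: Is quantum bit commitment really possible? Phys. Rev. Lett. {\bf 78}, 3410 (1997)

\noindent[14] Linden, N., Popescu, S., Schumacher, B., Westmoreland, M.: Reversibility of local transformations of multiparticle entanglement. Quantum Inf. Process. {\bf 4}, 241-250 (2005)

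\noindent[15] Winter, A.: Tight uniform continuity bounds for quantum entropies. Commun. Math. Phys. {\bf 347}, 291-313 (2016)

\noindent[16] Beaudry, N.J., Lucamarini, M., Mancini, S., Renner, R.: Security of two-way quantum key distribution. Phys. Rev. A {\bf 88}, 062302 (2013)

\noindent[17] Bouman, N.J., Fehr, S.: Sampling in a quantum population, and applications. CRYPTO 2010, LNCS {\bf 6223}, 724-741 (2010)

\noindent[18] Renner, R.: Security of quantum key distribution. PhD thesis, ETH Zurich, arXiv:quant-ph/0512258 (2005); K\"onig, R., Renner, R., Schaffner, C.: The operational meaning of min- and max-entropy. IEEE Trans. Inf. Theory {\bf 55}, 4337-4347 (2009)

\end{document}
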